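\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cro}{\operatorname{cr}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}

\title{Counting convex partitions in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
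Ajtai, Chv\'atal, Newborn and Szemer\'edi proved the crossing lemma and deduced that $N$ points in the plane carry only exponentially many crossing-free structures. For arbitrary point sets this breaks down in dimension three. We show that for random points both results extend to every dimension.

A family of $(d-1)$-simplices in $[0,1]^d$ of measure $\delta$ has intersecting pairs of measure $\Omega(\delta^{2+1/(d-1)})$, and this is optimal. As a consequence, $N$ random points in a convex body in $\R^d$ have in expectation only $2^{O(N)}$ partitions into parts of size at least $d$ with pairwise disjoint convex hulls. For $d\ge3$ the threshold $d$ is sharp. Applications include a substitute for Euler's bound in all dimensions, a lower bound for the problem of cutting a part from many measures, and a law of large numbers, uniform over all convex partitions into $n$ pieces, with the optimal sample size.
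\end{abstract}

\maketitle

\section{Introduction and statement of the main results}
\label{sec:intro}

Discrete mass partition theorems split a finite set in $\R^d$ into parts with pairwise disjoint convex hulls, subject to conditions on the colors in each part. Akiyama and Alon \cite{AA} showed that $d$ color classes of $n$ points each, in general position, can be covered by $n$ disjoint colorful $(d-1)$-simplices. Blagojevi\'c, Rote, Steinmeyer and Ziegler \cite{BRSZ} obtained equipartitions of $d$ color classes into larger parts. Holmsen, Kyn\v{c}l and Valculescu \cite{HKV} conjectured an extension to any number of colors and parts of any size $\ell\ge d$. Blagojevi\'c, Pali\'c, Sober\'on and Ziegler \cite{BPSZ} proved continuous analogues of that conjecture and asked whether their bounds are optimal.

Behind all these problems lies the question of how much freedom convex partitions have. In this paper we answer it, for random points, by counting.

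\begin{definition}
Let $d\ge2$ and let $X\subseteq\R^d$ be finite. A family of non-empty subsets of $X$ is \emph{separated} if their convex hulls are pairwise disjoint. A subset $Y$ is an \emph{island} if $Y=X\cap\conv Y$. A probability measure $\mu$ on $\R^d$ is \emph{bounded} if it has bounded support and a bounded density. We write $X_N$ for a set of $N$ independent random points with law $\mu$.
\end{definition}

In the plane the answer is classical. Euler's formula gives the crossing lemma \cite{ACNS,Leighton}, from which Ajtai, Chv\'atal, Newborn and Szemer\'edi \cite{ACNS} deduced that $N$ points carry $2^{O(N)}$ crossing-free graphs. In particular they have $2^{O(N)}$ separated partitions; see \cite{SW} for explicit bounds.

For $d\ge3$ this is false, however large the parts are. Take $\ell n$ points on the moment curve, $\ell\geq2$, and cut them into $n$ consecutive blocks of size $\lfloor \ell/2\rfloor$ followed by $n$ blocks of size $\lceil \ell/2\rceil$. All $n!$ ways of pairing the first blocks with the last ones give separated partitions, because intersecting hulls would require an alternation of length $d+2\ge5$. Moreover, any number of pieces of a convex partition of $\R^3$ can be pairwise adjacent, so there is no sparse graph to count.

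\medskip
Our main result is that the exponential bound nevertheless holds for random points in every dimension.

\begin{theorem}
\label{thm:main}
For every bounded measure $\mu$ on $\R^d$, $d\geq 2$, there is a constant $K$ such that the expected number of separated partitions of $X_N$ in which every part has at least $d$ points is at most $K^N$.
\end{theorem}

Exponential growth cannot be avoided. Any $\ell n$ points in general position have at least $2^{\lfloor n/2\rfloor}$ separated partitions into parts of size $\ell\ge2$: cut them by parallel hyperplanes into groups of $2\ell$ points, and halve each group in two ways. The condition on the size of the parts, which is also the one in the conjecture of \cite{HKV}, cannot be relaxed either.

\begin{theorem}
\label{thm:threshold}
Let $2\le\ell<d$ and let $\mu$ be the uniform measure on $[0,1]^d$. There is a constant $a>0$ such that the expected number of separated partitions of $X_{\ell n}$ into $n$ parts of size $\ell$ is at least $(an)^{\frac{d-\ell}{d-2}n}$.
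\end{theorem}

Theorem \ref{thm:main} follows from the case $n=N$ of the next result, which also accounts for the number of parts.

\begin{theorem}
\label{thm:islands}
For every bounded measure $\mu$ on $\R^d$ there is a constant $K$ such that, for all $1\le n\le N$, the expected number of separated families of at most $n$ islands of $X_N$, each with at least $d$ points, is at most
\[
\exp\big(K\,N^{\frac{d-1}{d+1}}\,n^{\frac{2}{d+1}}\big).
\]
\end{theorem}

The case $n=1$ is due to Balko, Scheucher and Valtr \cite{BSV}. The order of the exponent is optimal, see Remark \ref{rem:sharp}.

\medskip
These bounds rest on a crossing lemma. We identify a $k$-simplex in $Q=[0,1]^d$ with the tuple of its vertices, a point of $Q^{k+1}$. For a measurable family $\F\subseteq Q^{k+1}$ let $|\F|$ be its Lebesgue measure, and let $\cro(\F)$ be the measure of the set of pairs in $\F\times\F$ whose convex hulls meet.

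\begin{theorem}
\label{thm:crossing}
Let $d\ge2$ and $k\in\{d-1,d\}$. There is a constant $a=a(d)>0$ such that every measurable family $\F\subseteq Q^{k+1}$ satisfies
\begin{equation}
\label{eq:crossing}
\cro(\F)\ge a\,|\F|^{2+1/k}.
\end{equation}
\end{theorem}

The exponent is optimal. If $Q$ is cut into $s$ equal slabs and $\F$ consists of the simplices that lie in a single slab, then $|\F|=s^{-k}$ and $\cro(\F)\le|\F|^2/s$. For $d=2$ and $k=1$ we recover the exponent $3$ of the classical crossing lemma. The closest earlier result in higher dimensions that we know of is due to Dey and Pach \cite{DP}. Call a family of $d$-subsets of a point set \emph{crossing-free} if any two disjoint members have disjoint convex hulls. They showed that on $N$ points in general position such a family has $O(N^{d-1})$ members, which is tight. The usual sampling argument turns this into the exponent $d+1$ in place of $2+\frac1{d-1}$. For recent work on crossing numbers of simplicial complexes see also \cite{HNS}.

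\medskip
We give three applications. In the plane, a linear bound for crossing-free families is the starting point. Here a bound of this kind comes out at the end.

\begin{theorem}
\label{thm:euler}
For every bounded measure $\mu$ on $\R^d$ and every $\varepsilon>0$ there is a constant $K$ such that, with probability at least $1-\varepsilon$, every crossing-free family $\Sc$ of $d$-subsets of $X_N$ has the following properties.
\begin{enumerate}
\item[(a)] For every integer $1\le t\le N$, some set of at most $d(t-1)$ points meets all but at most $KN(N/t)^{d-1}$ members of $\Sc$.
\item[(b)] If every point lies in at most $\lambda|\Sc|/N$ members of $\Sc$, where $\lambda\geq 1$, then $|\Sc|\le K\lambda^{d-1}N$.
\end{enumerate}
\end{theorem}

It is proved in \cite{BPSZ} that, for $c\ge d$ and any $m=n(c-d)+d$ positive finite absolutely continuous measures on $\R^d$, there is a convex partition into $n$ pieces each of which has positive size in $c$ of the measures. For fixed $c>d$, could $o(n)$ measures suffice? We show that this is possible only if a vanishing fraction of the measures is shared out among almost all of the pieces.

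\begin{theorem}
\label{thm:measures}
For every $d\ge2$ there is a constant $K$ such that for every $m$ there are $m$ absolutely continuous probability measures on $\R^d$ with the following property. Let $(C_1,\dots,C_n)$ be a convex partition of $\R^d$ in which every piece has positive size in at least $d+1$ of the measures, and let $0<\varepsilon\le1$. Then one can choose at most $\varepsilon m$ of the measures so that all but at most $Km/\varepsilon^{d-1}$ pieces have positive size in one of the chosen measures.
\end{theorem}

In particular, if none of these measures is positive on more than $O(n/m)$ pieces, then $m=\Omega(n)$.

The last application links partitions of measures with partitions of point sets. Let $\mu_N$ be the empirical measure of $X_N$, and set
\[
D_{n,N}=\sup\ \sum_{i=1}^n\big|\mu_N(\inte C_i)-\mu(C_i)\big|,
\]
where the supremum runs over all convex sets $C_1,\dots,C_n$ with pairwise disjoint interiors.

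\begin{theorem}
\label{thm:sampling}
Let $\mu$ be an absolutely continuous probability measure on $\R^d$. If $n=o(N)$, then $\E D_{n,N}\to0$. If $\mu$ is bounded, then $\E D_{n,N}\le K(n/N)^{1/(d+1)}$ for all $n\le N$, with $K$ depending only on $\mu$.
\end{theorem}

The condition $n=o(N)$ is necessary, since parallel hyperplanes through sample points give $D_{n,N}\ge (n-1)/N$ for $n\le N$. The convergence for $n=1$ is due to Ranga Rao \cite{Rao}. The general bound of Lugosi and Nobel \cite{LN} for families of partitions involves the worst-case number of induced partitions, which by the moment curve example is too large to give Theorem \ref{thm:sampling} for $d\ge3$.

We do not settle the conjecture of \cite{HKV}, and we do not determine the optimal number of measures in \cite{BPSZ} without a condition on how they are shared.

\medskip
The proofs use no topology. Localizing at a point reduces Theorem \ref{thm:crossing} to a lower bound on the volume spanned jointly by two independent random matrices. For $k=d$ this is a matrix version of Hilbert's inequality. The case $k=d-1$ is critical, because needle-shaped simplices of every length are then extremal along with round ones. The main work is to avoid a logarithmic loss from the many possible lengths.

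Section \ref{sec:scheme} converts a lower bound on crossings into an upper bound on the probability of disjointness. The matrix inequalities are proved in Section \ref{sec:matrices}, which is independent of Section \ref{sec:scheme}. The theorems above are proved in Section \ref{sec:proofs}. Throughout, $a$ and $K$ denote positive constants whose values may change between statements.

\section{Few partitions from many crossings}
\label{sec:scheme}

The following argument is a continuous version of the container method of Kleitman and Winston \cite{KW}, run at a geometric sequence of thresholds.

\begin{theorem}
\label{thm:scheme}
Suppose that \eqref{eq:crossing} holds for all measurable $\F\subseteq Q^{k+1}$. Then $n$ independent uniformly distributed $k$-simplices in $Q$ are pairwise disjoint with probability at most $(K/n)^{kn}$, where $K$ depends only on $a$ and $k$.
\end{theorem}

\begin{proof}
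Let $\Gamma(\sigma)\subseteq Q^{k+1}$ be the set of simplices that meet $\sigma$. Choose $S$ with $2^S\le n<2^{S+1}$, and put $t_s=a\,2^{-(s+1)(k+1)}$.

Given pairwise disjoint simplices $\sigma_1,\dots,\sigma_n$, we define families $\F_0=Q^{k+1},\F_1,\dots,\F_S$ and labels $s_1,\dots,s_n$ in rounds $s=0,\dots,S-1$. Round $s$ starts with $\G=\F_s$ and goes through the unlabeled indices $j$ in increasing order. If $|\G\cap\Gamma(\sigma_j)|>t_s$, we set $s_j=s$ and replace $\G$ by $\G\setminus\Gamma(\sigma_j)$. At the end of the round,
\begin{equation}
\label{eq:container}
\G=\F_s\setminus\bigcup_{j:\,s_j=s}\Gamma(\sigma_j),
\qquad\text{and we set}\qquad
\F_{s+1}=\{\sigma\in\G:|\G\cap\Gamma(\sigma)|\le t_s\}.
\end{equation}
Indices that are still unlabeled after the last round get the label $S$.

Since the simplices are disjoint and $\G$ only shrinks, a simplex that is unlabeled after round $s$ belongs to $\F_{s+1}$. Hence $\sigma_j\in\F_{s_j}$ for all $j$. From \eqref{eq:container} we have $\cro(\F_{s+1})\le t_s|\F_{s+1}|$, so \eqref{eq:crossing} gives
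\begin{equation}
\label{eq:small}
|\F_s|\le2^{-sk}\qquad\text{for }0\le s\le S.
\end{equation}
Therefore at most $2^{-sk}/t_s=2^{k+1+s}/a$ indices get the label $s<S$, and
\begin{equation}
\label{eq:labels}
\sum_{j=1}^n(S-s_j)\le\frac{2^{k+1}}a\sum_{s<S}2^s(S-s)\le bn,
\qquad\text{where } b=\lceil 2^{k+2}/a\rceil.
\end{equation}
At most $\binom{(b+1)n}{n}\le2^{(b+1)n}$ label vectors satisfy \eqref{eq:labels}.

Now fix such a label vector and let the $\sigma_j$ be independent and uniform. Formula \eqref{eq:container} defines $\F_s$, measurably, in terms of the simplices with labels smaller than $s$, and \eqref{eq:small} holds whatever these simplices are. Exposing the simplices in the order of their labels, we obtain
\[
\Prob\big(\sigma_j\in\F_{s_j}\text{ for all }j\big)\le\prod_{j}2^{-ks_j}\le2^{-kSn+kbn}\le(2^{b+1}/n)^{kn}.
\]
Summing over the label vectors finishes the proof.
\end{proof}

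The bound is optimal up to the value of $K$: the simplices lie in $n$ distinct slabs of a fixed partition into $n$ equal slabs with probability $n!\,n^{-(k+1)n}\ge e^{-n}n^{-kn}$.

\section{The volume spanned by two random matrices}
\label{sec:matrices}

For real matrices $M,M'$ with the same number of rows set
\[
\Phi(M,M')=\det\big(MM^T+M'M'^T\big)^{1/2}.
\]
By the Cauchy--Binet formula, $\Phi^2$ is the sum of the squares of the maximal minors of $(M\,|\,M')$. This section leads to a lower bound on $\E\Phi$, Theorem \ref{thm:matrix}.

For non-negative random variables we write $U\preceq V$ if for every $\varepsilon>0$ there is a $K$, \emph{depending only on $\varepsilon$ and $d$}, with $\Prob(U>KV)\le\varepsilon$. We use the following immediate facts.
\begin{itemize}
\item The relation is transitive and is preserved by fixed positive powers.
\item A number of such relations that is bounded in terms of $d$ hold simultaneously with probability close to one. So they can be multiplied, and one of them can be selected by a random index.
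\item The relation holds if it holds conditionally on some random variable.
\item It holds if $\E(U/V)$ is bounded in terms of $d$.
\item For constants it means $U\le K(d)V$.
\end{itemize}
Note also that a density, evaluated at the random point that it describes, is almost surely positive and finite.

\subsection{Determinants of independent vectors}

The first lemma is the tool that removes logarithmic losses.

\begin{lemma}
\label{lem:levels}
Let $J,J'$ be independent integer-valued random variables, let $q(j)=\Prob(J=j)$, and let $\eta>0$ depend only on $d$. Then $2^{-\eta|J-J'|}\preceq q(J)$.
\end{lemma}

\begin{proof}
Given $J'$, the event $q(J)<\varepsilon2^{-\eta|J-J'|}$ has probability at most $\varepsilon\sum_{s\in\Z}2^{-\eta|s|}$.
\end{proof}

The next lemma is a weak form of a known sublevel estimate for the determinant, see \cite{Gressman}. We include a short proof.

\begin{lemma}
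\label{lem:det}
Let $d\geq1$, let $e_1,\dots,e_d$ be independent random vectors in $\R^d$ with densities bounded by $\Lambda_1,\dots,\Lambda_d$, and let $D=|\det(e_1,\dots,e_d)|$. Then $1\preceq D\prod_i\Lambda_i^{1/d}$.
\end{lemma}

\begin{proof}
Replacing $e_i$ by $\Lambda_i^{1/d}e_i$ we may assume that all $\Lambda_i=1$. The case $d=1$ is clear, and we use induction. Write $e_i=(y_i,z_i)\in\R^{d-1}\times\R$. Let $\lambda_i$ be the density of $y_i$ evaluated at $y_i$, and let $D_i=|\det(y_j:j\ne i)|$.

Given all coordinates except $z_i$, the determinant is an affine function of $z_i$ with slope $\pm D_i$, and $z_i$ has density at most $1/\lambda_i$. Hence $\lambda_iD_i\preceq D$.

Let $J_j=\lfloor\log_2\lambda_j\rfloor$, and let $q_j$ be the probability of the value that $J_j$ takes. Given $J_1,\dots,J_d$, the vectors $y_j$ are independent with densities at most $2^{J_j+1}/q_j$. The induction hypothesis gives $\prod_{j\ne i}(q_j/\lambda_j)^{1/(d-1)}\preceq D_i$, and so
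\[
\prod_{j\ne i}\big(q_j\lambda_i/\lambda_j\big)^{1/(d-1)}\preceq D\qquad\text{for every }i.
\]
By Lemma \ref{lem:levels}, $1\preceq q_j2^{|J_i-J_j|}$ for all $i\ne j$. Select the index $i$ for which $\lambda_i$ is largest. Then $\lambda_i/\lambda_j\ge2^{|J_i-J_j|-1}$ for all $j$, and $1\preceq D$ follows.
\end{proof}

\begin{lemma}
\label{lem:pointwise}
Let $d\ge2$ and let $e_1,\dots,e_d\in\R^d$ be independent with a common density $\rho$. Put $\rho_i=\rho(e_i)$ and $D=|\det(e_1,\dots,e_d)|$. If $\eta>0$ depends only on $d$, then
\[
1\preceq D\,\Big(\frac{\max_i\rho_i}{\min_i\rho_i}\Big)^{\eta}\prod_i\rho_i^{1/d}.
\]
\end{lemma}

\begin{proof}
Let $J_i=\lfloor\log_2\rho_i\rfloor$, and let $q_i$ be the probability of the value that $J_i$ takes. Given $J_1,\dots,J_d$, the $e_i$ are independent with densities at most $2^{J_i+1}/q_i$. Lemma \ref{lem:det} gives $\prod_i(q_i/\rho_i)^{1/d}\preceq D$. For each $i$ take some $j\ne i$. By Lemma \ref{lem:levels},
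\[
\Big(\frac{\min_h\rho_h}{\max_h\rho_h}\Big)^{\eta}\le2^{\eta}\,2^{-\eta|J_i-J_j|}\preceq q_i.
\]
Combining these relations proves the lemma.
\end{proof}

\subsection{Pairs of square matrices}

For $r=1$ the next lemma is a form of Hilbert's inequality. Its proof, Schur's test with generalized power functions, is the method used for Bergman projections over homogeneous cones \cite{BT}. The integral that appears is a beta integral of the kind treated in \cite[Ch.\,VII]{FK}. We carry out the computation in full.

\begin{lemma}
\label{lem:hilbert}
Let $r\ge1$ and $|2\theta-1|<1/(2r-1)$. If $A,B$ are independent random $r\times r$ matrices with densities $\alpha,\beta$, then
\[
\E\,\frac{1}{\Phi(A,B)^r\,\alpha(A)^{\theta}\,\beta(B)^{1-\theta}}\le K(r,\theta).
\]
\end{lemma}

\begin{proof}
By Gram--Schmidt, an invertible matrix can be written uniquely as $B=LO$, where $O$ is orthogonal and $L$ is lower triangular with positive diagonal $b_1,\dots,b_r$. Put $\chi(B)=\prod_ib_i^{-(r-i+1/2)}$. We claim that for $|\tau-1|<1/(2r-1)$ and invertible $A$,
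\begin{equation}
\label{eq:schur}
\int\Phi(A,B)^{-r}\chi(B)^{\tau}\,dB=\kappa(\tau)\,\chi(A)^\tau\qquad\text{with }\kappa(\tau)<\infty.
\end{equation}

Let $T$ be the triangular factor of $A$ and substitute $B=TB'$. We have $\Phi(A,TB')=\det T\cdot\Phi(I,B')$, $dB=(\det T)^rdB'$ and $\chi(TB')=\chi(A)\chi(B')$. So it suffices to show that the integral is finite for $A=I$. Polar coordinates for the component of each row orthogonal to the previous rows turn it, up to a constant, into
\[
\int\det(I+L^TL)^{-r/2}\prod_{i=1}^rb_i^{\,r-i-\tau(r-i+1/2)}\,dL.
\]
Let $v_j=(w,b_j,0,\dots,0)$, with $w\in\R^{j-1}$, be the $j$-th row of $L$, regarded as a column vector, and let $H_j=I+\sum_{i\le j}v_iv_i^T$. The matrix $H_{j-1}$ agrees with the identity outside its upper left block $H$ of size $j-1$. Thus $\det H_j=\det H_{j-1}\cdot(1+b_j^2+w^TH^{-1}w)$, and
\[
\int_{\R^{j-1}}(\det H_j)^{-j/2}\,dw=(\det H_{j-1})^{-(j-1)/2}\,(1+b_j^2)^{-1/2}\int_{\R^{j-1}}(1+|u|^2)^{-j/2}\,du.
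\]
The last integral is finite. Applying this identity for $j=r,\dots,1$ leaves a constant times
\[
\prod_{i=1}^r\int_0^\infty b^{-1/2+(1-\tau)(r-i+1/2)}(1+b^2)^{-1/2}\,db.
\]
All exponents of $b$ lie in $(-1,0)$, which proves \eqref{eq:schur}.

The expectation in the lemma equals $\iint\Phi^{-r}\alpha^{1-\theta}\beta^\theta\,dA\,dB$. With $R=\chi(B)/\chi(A)$, H\"older's inequality and \eqref{eq:schur} bound it by
\[
\Big(\iint\Phi^{-r}\alpha\,R^{2\theta}\Big)^{1-\theta}\Big(\iint\Phi^{-r}\beta\,R^{-2(1-\theta)}\Big)^{\theta}=\kappa(2\theta)^{1-\theta}\,\kappa(2-2\theta)^\theta.\qedhere
\]
\end{proof}

\subsection{The critical case}

We can now prove the central inequality. For $k=d-1$ it is essential that Lemma \ref{lem:hilbert} allows $\theta\neq\frac12$: this freedom pays for the factor with exponent $\eta$ in Lemma \ref{lem:pointwise}.

\begin{theorem}
\label{thm:matrix}
Let $d\ge2$ and $k\in\{d-1,d\}$. If $M,M'$ are independent random $d\times k$ matrices with a common density bounded by $1/v$, then
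\[
\E\,\Phi(M,M')\ge a(d)\,v^{1/k}.
\]
\end{theorem}

\begin{proof}
Let $p=\E\Phi(M,M')$, which we may assume to be finite. Then $\Phi(M,M')\preceq p$, and we have to show that $v\preceq p^k$. For $k=d$, Lemma \ref{lem:hilbert} with $\theta=\frac12$ gives $v\preceq\Phi^d$. For $d=2$ and $k=1$, Lemma \ref{lem:det} gives $v\preceq\Phi$. From now on let $k=d-1$ and $r=d-2\ge1$.

Multiply $M$ on the right by an independent uniformly distributed orthogonal matrix. This changes neither $MM^T$ nor the bound on the density. Write the new matrix as $M=(e\,|\,W)$, where $e$ is the first column and $W$ has $r$ columns. Since $e$ is the image of a uniform unit vector under the original matrix, the operator norm satisfies
\begin{equation}
\label{eq:long}
\|M\|\preceq|e|.
\end{equation}

Take $d$ independent copies $M_i=(e_i\,|\,W_i)$. Let $\rho$ be the density of $e$, and put $\rho_i=\rho(e_i)$ and $D=|\det(e_1,\dots,e_d)|$. Consider the quotient spaces
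\[
V_i=\R^d/\langle e_i\rangle\qquad\text{and}\qquad V_{ij}=\R^d/\langle e_i,e_j\rangle\quad(i\ne j),
\]
with the volume elements $|\det(e_i,\,\cdots)|$ and $|\det(e_i,e_j,\,\cdots)|$. Conditionally on $e_1,\dots,e_d$, the matrices $W_i$ are independent and the law of $W_i$ depends only on $e_i$. The images of $W_i$ in $(V_i)^r$ and in $(V_{ij})^r$ have conditional densities. Let $g_i$ and $g_{ij}$ be the values of these densities at the actual images. We compare these quantities in three steps.

\medskip
(a) \emph{We have $\rho_ig_i\preceq1/v$.}
Write $W_i=W^\perp+e_it^T$, where $t\in\R^r$ and the columns of $W^\perp$ are orthogonal to $e_i$. Let $\overline W$ be the image of $W_i$ in $(V_i)^r$. With our volume element, $dM_i=de_i\,d\overline W\,dt$. The product $\rho_ig_i$ is the density of the pair $(e_i,\overline W)$, so the set of pairs on which it exceeds $\lambda$ has measure at most $1/\lambda$. Therefore
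\[
\Prob\big(\|t\|_\infty\le R,\ \rho_ig_i>\lambda\big)\le\frac{(2R)^r}{v\lambda}\qquad\text{for all }R,\lambda>0.
\]
By \eqref{eq:long} we have $\|t\|_\infty\le\|M_i\|/|e_i|\preceq1$, and (a) follows.

\medskip
(b) \emph{We have $\prod_{j\ne i}g_{ij}\preceq(g_i/D)^r$.}
Condition on $e_1,\dots,e_d$. In the basis $(e_j)_{j\ne i}$ of $V_i$, the image of $W_i$ is an $(r+1)\times r$ matrix $Y$. Passing to $V_{ij}$ deletes the row indexed by $j$. Let $G$ be the density of $Y$, and let $G_j$ be the density of $Y$ with this row deleted. The basis parallelepipeds in $V_i$ and in $V_{ij}$ have volume $D$, so at the actual point $G=D^rg_i$ and $G_j=D^rg_{ij}$.

The functional Loomis--Whitney inequality \cite{Finner} states that $\int\prod_jG_j^{1/r}\le\prod_j(\int G_j)^{1/r}$ for $r+1$ non-negative functions on a product of $r+1$ Euclidean spaces, where $G_j$ does not depend on the $j$-th factor and is integrated on the right over the other factors. Here it gives $\E\big(\prod_jG_j^{1/r}/G\big)\le1$. Hence $D^{r(r+1)}\prod_jg_{ij}\preceq D^{r^2}g_i^r$, which is (b).

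\medskip
(c) \emph{Let $\eta=1/(4d^2)$ and let $(w_1,\dots,w_d)$ be any permutation of $(\frac1d+\eta,\frac1d-\eta,\frac1d,\dots,\frac1d)$. Then}
\[
1\preceq(p^rg_{ij})^{w_i}(p^rg_{ji})^{w_j}\qquad\text{for all }i\ne j.
\]
Condition on $e_1,\dots,e_d$ and identify $V_{ij}$ with $\R^r$ by a volume-preserving linear map. The images $A$ and $B$ of $W_i$ and $W_j$ are independent $r\times r$ matrices. Up to sign, the maximal minors of $(A\,|\,B)$ are those maximal minors of $(M_i\,|\,M_j)$ that use both $e_i$ and $e_j$. Thus $\Phi(A,B)\le\Phi(M_i,M_j)$. The number $\theta=w_i/(w_i+w_j)$ satisfies $|2\theta-1|\le1/(2d)$, so Lemma \ref{lem:hilbert} gives
\[
1\preceq\Phi(M_i,M_j)^r\,g_{ij}^{\theta}\,g_{ji}^{1-\theta}.
\]
Now drop the conditioning, use $\Phi(M_i,M_j)\preceq p$, and raise to the power $w_i+w_j$. This gives (c).

\medskip
Multiplying (c) over all pairs and then using (b) and (a), we obtain
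\[
1\preceq\prod_i\Big(p^{r(d-1)}\prod_{j\ne i}g_{ij}\Big)^{w_i}\preceq\prod_i\Big(\frac{p^{d-1}}{v\rho_iD}\Big)^{rw_i}.
\]
Since $\sum_i w_i=1$, this says that $vD\prod_i\rho_i^{w_i}\preceq p^{d-1}$, for every permutation of the weights. Select the permutation that gives the weight $\frac1d+\eta$ to the largest $\rho_i$ and the weight $\frac1d-\eta$ to the smallest. For this choice, Lemma \ref{lem:pointwise} states that $1\preceq D\prod_i\rho_i^{w_i}$. Hence $v\preceq p^{d-1}$.
\end{proof}

\section{Proofs}
\label{sec:proofs}

All our statements are affinely invariant. When $\mu$ is bounded we may therefore assume that it is supported in $Q$ and has density at most $\Lambda$. The set $X_N$ is almost surely in general position.

\subsection{Proof of Theorem \ref{thm:crossing}}

Describe a simplex $(x_0,\dots,x_k)$ by the point $x=x_0$ and the $d\times k$ matrix $M$ with columns $x_i-x_0$. This change of variables preserves measure. Let $t,t'$ be independent uniform points of the standard simplex $\Sigma=\{t\in\R^k_{\ge0}:\sum t_i\le1\}$, and define for $z\in\R^d$
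\[
f_z(M)=\E_t\,\mathbf 1_\F(z-Mt,M),\qquad v(z)=\int f_z(M)\,dM.
\]
Then $0\le f_z\le1$, the function $v$ vanishes outside $Q$, and $\int v=|\F|$.

Since $2k\ge d$, almost all pairs $M,M'$ have $\Phi(M,M')>0$. For such a pair, let $\psi$ be the density of $Mt-M't'$. The linear map $(t,t')\mapsto Mt-M't'$ has Jacobian $\Phi(M,M')$, and its fibers meet $\Sigma\times\Sigma$ in sets of bounded $(2k-d)$-dimensional volume. Hence $\psi\le K/\Phi(M,M')$. Moreover, $\psi(x'-x)=0$ unless the simplices $(x,M)$ and $(x',M')$ meet. The substitution $x=z-Mt$ gives
\[
\int f_z(M)f_z(M')\,dz=\iint\mathbf 1_\F(x,M)\,\mathbf 1_\F(x',M')\,\psi(x'-x)\,dx\,dx'.
\]
Multiplying by $\Phi(M,M')$ and integrating over $M$ and $M'$, we find
\[
K\cro(\F)\ge\int_Q\iint f_z(M)f_z(M')\,\Phi(M,M')\,dM\,dM'\,dz.
\]
If $v(z)>0$, then $f_z/v(z)$ is a probability density bounded by $1/v(z)$. By Theorem \ref{thm:matrix} the inner double integral is at least $a\,v(z)^{2+1/k}$. Finally, Jensen's inequality gives $\int_Qv^{2+1/k}\ge|\F|^{2+1/k}$. \qed

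\subsection{Proof of Theorems \ref{thm:islands} and \ref{thm:main}}

Put $\gamma=\frac{d-1}{d+1}$. An island is determined by the vertex set of its convex hull. Let $E_u$ be the expected number of separated families of $u$ sets of size $d$. Let $E'_w$ be the expected number of separated families of $w$ sets, each in convex position and of size at least $d+1$. Events that concern disjoint sets of sample points are independent, so the expectation in Theorem \ref{thm:islands} is at most $\sum_{u+w\le n}E_uE'_w$, where $E_0=E'_0=1$.

By Theorems \ref{thm:crossing} and \ref{thm:scheme} with $k=d-1$,
\begin{equation}
\label{eq:facets}
E_u\le\frac{(\Lambda N)^{du}}{u!}\Big(\frac Ku\Big)^{(d-1)u}\le\Big(\frac{K_1N}{u}\Big)^{du}.
\end{equation}

To bound $E'_w$ we use, as in \cite{BSV}, a theorem of B\'ar\'any \cite{Barany}: for a fixed convex body in $\R^d$, the probability $p_j$ that $j\geq1$ independent uniform points of the body are in convex position satisfies
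\begin{equation}
\label{eq:barany}
\big(a\,j^{-2/(d-1)}\big)^j\le p_j\le\big(K\,j^{-2/(d-1)}\big)^j.
\end{equation}
We take the body to be a simplex and set $p_0=1$. Then $p_j/j!\le K_2^j/(j!)^{1/\gamma}$, and for $x\ge0$
\begin{equation}
\label{eq:series}
\sum_{j\ge0}\frac{p_jx^j}{j!}\le\Big(\sum_{j\ge0}\frac{(K_2x)^{\gamma j}}{j!}\Big)^{1/\gamma}=\exp(K_3x^\gamma).
\end{equation}

In the $i$-th set of a family counted by $E'_w$, choose $d+1$ points that span a simplex $\sigma_i$ of maximal volume. The remaining points of the set have barycentric coordinates at least $-1$ with respect to $\sigma_i$. So they lie, in convex position, in a simplex of volume $(d+2)^d\vol\sigma_i$ that is determined by $\sigma_i$. Summing over the numbers of remaining points gives
\[
E'_w\le\frac{(\Lambda N)^{(d+1)w}}{w!}\int\prod_{i=1}^w\Big(\sum_{j\ge0}\frac{p_j}{j!}\big(\Lambda N(d+2)^d\vol\sigma_i\big)^j\Big)\,d\sigma_1\cdots d\sigma_w,
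\]
where the integral runs over $w$-tuples of pairwise disjoint $d$-simplices in $Q$. For these $\sum_i\vol\sigma_i\le1$, and so $\sum_i(\vol\sigma_i)^\gamma\le w^{1-\gamma}$. By Theorems \ref{thm:crossing} and \ref{thm:scheme} with $k=d$, the domain of integration has measure at most $(K/w)^{dw}$. Together with \eqref{eq:series} this yields
\[
E'_w\le\Big(\frac{K_4N}{w}\Big)^{(d+1)w}\exp\big(K_4N^\gamma w^{1-\gamma}\big).
\]
For $1\le u\le n\le N$ we have $u\big(1+\log(N/u)\big)=O\big(u(N/u)^\gamma\big)=O(N^\gamma n^{1-\gamma})$. Hence each of the at most $(n+1)^2$ terms $E_uE'_w$ is at most $\exp(O(N^\gamma n^{1-\gamma}))$. This proves Theorem \ref{thm:islands}.

The parts of a separated partition are islands, so Theorem \ref{thm:main} follows by taking $n=N$. \qed

\begin{remark}
\label{rem:sharp}
Let $\mu$ be uniform on $Q$, and cut $Q$ into $n$ equal slabs. For $nj\le N/2$, the expected number of ways to choose $j$ sample points in convex position in every slab is
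\[
\frac{N!}{(N-nj)!}\Big(\frac{p_j}{j!\,n^j}\Big)^n\ge\Big(\frac{aN}{nj^{1/\gamma}}\Big)^{nj},
\]
by \eqref{eq:barany} for the cube. Different choices give different separated families of islands. If $N/n$ is large, then $j=\lfloor(aN/(2n))^\gamma\rfloor$ gives $\exp(\Omega(N^\gamma n^{1-\gamma}))$ families, matching Theorem \ref{thm:islands}.
\end{remark}

\subsection{Proof of Theorem \ref{thm:threshold}}

Let $x$ and $y$ be independent uniform points of $[0.2,0.3]^d$ and $[0.7,0.8]^d$, and let $0<r<0.1$. The segment $xy$ comes within distance $2r$ of a fixed segment in $Q$ with probability $O(r^{d-2})$. Indeed, in that event one of $O(1/r)$ equally spaced points $(1-s)x+sy$ lies in the $3r$-neighborhood of the fixed segment. This neighborhood has volume $O(r^{d-1})$, and each of these points has density at most $20^d$. Choose $r=a_1n^{-1/(d-2)}$ with $a_1$ so small that the probability is at most $1/(2n)$.

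Fix a partition of the $\ell n$ indices into $n$ sets of size $\ell$, and expose the sets one after another. For each set we require that
\begin{itemize}
\item its first two points $x,y$ lie in the two small cubes,
\item the segment $xy$ has distance more than $2r$ from the segments of all earlier sets, and
\item its other $\ell-2$ points lie within distance $r$ of $xy$.
\end{itemize}
Given the past, this has probability at least $a_2r^{(d-1)(\ell-2)}$. If all sets satisfy the requirements, then the partition is separated. There are $(\ell n)!/(\ell!^{\,n}n!)\ge(a_3n^{\ell-1})^n$ partitions of the indices, and
\[
\ell-1-\frac{(d-1)(\ell-2)}{d-2}=\frac{d-\ell}{d-2}.
\]
The theorem follows by linearity of expectation. \qed

\subsection{Proof of Theorem \ref{thm:euler}}

By \eqref{eq:facets} and Markov's inequality there is a constant $K_5$ such that, with probability at least $1-\varepsilon$, for every $t\ge1$ the set $X_N$ has at most $(K_5N/t)^{dt}$ separated families of $t$ sets of size $d$. Assume this, and let $\Sc$ be crossing-free.

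(a) Suppose that every set of at most $d(t-1)$ points is avoided by at least $L$ members of $\Sc$. Choosing members one at a time, we find at least $L^t/t!$ families of $t$ pairwise disjoint members. These families are separated. Hence $L\le t(K_5N/t)^d=K_5^dN(N/t)^{d-1}$.

(b) Apply (a) with $t=\lceil N/(2d\lambda)\rceil$. A set of at most $d(t-1)$ points meets at most half of the members of $\Sc$. Therefore $|\Sc|/2\le K_5^dN(2d\lambda)^{d-1}$. \qed

\subsection{Proof of Theorem \ref{thm:measures}}

Choose a set $X$ of $m$ points in general position that satisfies Theorem \ref{thm:euler}, with a constant depending only on $d$. Take the uniform probability measures on small balls around these points. The radius is chosen so small that the following holds. If two $d$-simplices spanned by $X$, not necessarily distinct, have a common interior point, then they still have one after the vertices of each are moved independently within their balls.

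For every piece $C_i$ choose $d+1$ balls that it meets, and let $\sigma_i$ be the simplex spanned by their centers. The piece $C_i$ contains a perturbed copy of $\sigma_i$. So the simplices $\sigma_1,\dots,\sigma_n$ have pairwise disjoint interiors. Choose the vertex set $F_i$ of one facet of each $\sigma_i$. No set is chosen more than twice.

The family of the sets $F_i$ is crossing-free. Indeed, let $F_i\cap F_j=\emptyset$, and let $H$ be a hyperplane that weakly separates $\sigma_i$ from $\sigma_j$. A common point of $\conv F_i$ and $\conv F_j$ would lie in both $\conv(F_i\cap H)$ and $\conv(F_j\cap H)$. This is impossible because $X\cap H$ is affinely independent.

Theorem \ref{thm:euler}(a) with $t=\lceil\varepsilon m/d\rceil$ gives a set of at most $\varepsilon m$ points that meets $F_i$ for all but $O(m/\varepsilon^{d-1})$ indices $i$. The measures around these points are as required. \qed

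\subsection{Proof of Theorem \ref{thm:sampling}}

Boundaries of convex sets are $\mu$-null, and every open convex set is an increasing union of open polytopes with rational vertices. Collecting the terms of equal sign in the definition of $D_{n,N}$, we get
\[
D_{n,N}\le2\sup_{A\in\mathcal A}|\mu_N(A)-\mu(A)|,
\]
where $\mathcal A$ is the countable class of unions of at most $n$ pairwise disjoint open rational polytopes. The same approximation shows that $D_{n,N}$ is measurable.

Let $x_1,\dots,x_N$ be the sample, and let $\xi_1,\dots,\xi_N$ be independent random signs. We use two standard facts, see \cite[Ch.\,2--3]{DL}. The first is the symmetrization inequality
\begin{equation}
\label{eq:symm}
\E\sup_{A}|\mu_N(A)-\mu(A)|\le\frac2N\,\E\sup_A\Big|\sum_i\xi_i\mathbf 1_A(x_i)\Big|.
\end{equation}
The second is that, for at most $N$ fixed points on which $\mathcal A$ has $T$ traces, the expectation of the last supremum over the signs is at most $\sqrt{2N\log(2T)}$.

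Let $\mu$ be bounded. A trace of $\mathcal A$ on $X_N$ is the union of a family counted in Theorem \ref{thm:islands} and a set of at most $dn$ further points. The logarithm of the number of such small sets is $O(n+n\log(N/n))$. By Theorem \ref{thm:islands} and Jensen's inequality, $\E\log(2T)=O(N^\gamma n^{1-\gamma})$. Since $(1-\gamma)/2=1/(d+1)$, we obtain $\E D_{n,N}=O\big((n/N)^{1/(d+1)}\big)$.

For general $\mu$ and $0<\varepsilon<1$, choose a bounded set $G$ with $\mu(G)\ge1-\varepsilon$ on which the density is bounded. The sample points outside $G$ contribute at most $2\varepsilon$ to the right-hand side of \eqref{eq:symm}. Given which points fall into $G$, these are at most $N$ independent points from a fixed bounded measure. Adding points cannot decrease the number of traces, so the previous estimate applies to them. Therefore
\[
\E D_{n,N}\le4\varepsilon+K(\mu,\varepsilon)\,(n/N)^{1/(d+1)},
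\]
and the theorem follows. \qed

\end{document}
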